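# The nucleus tower: nuclear reflections of arbitrary adjunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlovic and Hughes showed that the algebras and coalgebras of an adjunction form a new adjunction, its nucleus, which is monadic and comonadic when idempotents split. We remove the hypothesis on idempotents and pass from categories to ∞-categories. The iterated nuclei of any adjunction form, from the first stage on, an explicit chain of full subcategories. Its union is the universal monadic and comonadic adjunction under the given one. We determine when the chain stops and which morphisms the construction inverts. Every length up to ω occurs, even up to Morita equivalence. One-step convergence holds in every (∞,2)-category with Eilenberg–Moore objects for monads and comonads and with split idempotent 2-cells.

## 1. Introduction

### 1.1. Idea and result

**Definition 1.1** ([PH]). An adjunction $X=(F\dashv U\colon B\to A)$ is *nuclear* if $U$ is monadic and $F$ is comonadic.

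**Explanation.** Put $T=UF$ and $G=FU$. The *nucleus* $NX$ is an adjunction between the coalgebras $B^G$ and the algebras $A^T$. Each of its adjoints is a forgetful functor followed by a comparison functor:
$$B^G\to B\to A^T,\qquad\qquad A^T\to A\to B^G .$$
The comparison functors form a morphism $\eta\colon X\to NX$, which is an equivalence exactly when $X$ is nuclear. Iterating gives the *nucleus tower*
$$X\to NX\to N^2X\to\cdots .$$
The *length* of $X$ is the least $n$ for which $N^nX$ is nuclear, or $\omega$ if there is none.

The Nucleus Theorem [PH, §5.2] says that the length is at most 1 when $A$ and $B$ are ordinary categories in which idempotents split. Other categories are completed first, and this changes their algebras and coalgebras.

**Claim.** Let $X$ be any adjunction of categories or of ∞-categories.

1. The nucleus exists. For $n\ge1$, the stage $N^nX$ embeds fully in the nucleus of the idempotent completion of $X$. Its objects are the (co)algebras whose carriers land in $X$ after $n-1$ alternate applications of $F$ and $U$ (Thm. 5.1).
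2. The union $N^\omega X$ is nuclear, and $X\to N^\omega X$ is universal among morphisms into nuclear adjunctions (Thm. 5.1).
3. A morphism is inverted by $N^\omega$ exactly when it is fully faithful on the images of the adjoints and eventually surjective (Thm. 5.3).
4. The length is at most 1 if $A$ and $B$ are both idempotent complete, and at most 2 if one of them is. These bounds hold in any (∞,2)-category with Eilenberg–Moore objects for monads and comonads (Thm. 6.1).
5. Every length $\le\omega$ occurs among ordinary categories. There is a tower in which no two stages are Morita equivalent (Cor. 2.2).

**Upshot.** Nuclear adjunctions are reflective among all adjunctions, and the reflection can take exactly ω steps. The ordinary-category case of the first bound in (4) is the Nucleus Theorem.

The last item also corrects a statement. In [PH, §5.1(a)] it is asserted, though neither proved nor used, that the Nucleus Theorem holds for arbitrary categories up to Morita equivalence. Finite sets give a counterexample. The theorem proved in [PH] is unaffected.

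### 1.2. Background

Barr [Ba] studied coalgebras over algebras and proved that the alternation stabilizes for monads on sets. Jacobs [Ja, §1] asked whether it stabilizes in general, and treated Kock–Zöberlein monads on posets. As reported in [PH, §1.2], Lack reduced stabilization to the splitting of an idempotent in unpublished notes of 1999. The Nucleus Theorem is the closest earlier result.

The use of retracts in monadicity goes back to Paré [Pa]. It underlies Mesablishvili's comonadicity criteria [Me]; for an ∞-categorical criterion of this kind see [IY, Thm. 5.3]. The transfinite towers of Applegate–Tierney [AT] and Yanovski [Ya] iterate adjoints of comparison functors and are a different construction. We know of no earlier determination of the nucleus tower without split idempotents, and no earlier ∞-categorical nucleus theorem.

**Method.** The free adjunction, and the weights describing algebras, come from [Au, SS, St], and in coherent form from Riehl–Verity [RV]. Our starting observation is that the nucleus is the limit weighted by the ideal $I$ of nonempty words in the free adjunction. This leads to the formula
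$$N^\omega X=\operatorname{colim}_n\,[I^n,X],$$
which has the shape of Deligne's formula for the ideal transform in commutative algebra. The last step towards the universal property is Kelly's argument for well-pointed endofunctors [Ke].

### 1.3. Overview

Sec. 2 computes some towers by hand. Sec. 3 fixes the setting and states the results that we quote. Sec. 4 constructs the nucleus functor and its left adjoint. Sec. 5 proves convergence and draws the consequences. Sec. 6 treats general (∞,2)-categories and a stable example. One routine lemma is proved in the Appendix.

## 2. Finite nuclei: from sets to pointed sets and back

### 2.1. The nucleus adds one level at a time

Let $Z_0$ be the adjunction $F\dashv U\colon \mathsf{Fin}_*\to\mathsf{Fin}$, where $FS=S+1$ adjoins a base point and $U$ forgets it. Give finite sets $S$ and finite pointed sets $P$ the *levels*
$$\ell(S)=2|S|,\qquad\qquad \ell(P)=2|P|-1 .$$
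Both $F$ and $U$ raise the level by one. So the objects of level at least $n$ span an adjunction $Z_n$, and the inclusions $Z_0\supset Z_1\supset\cdots$ are proper.

**Proposition 2.1.** *The adjunction $Z_0$ is nuclear. For $n\ge1$ we have $NZ_n\simeq Z_{n-1}$, with $\eta$ the inclusion.*

*Proof.* An algebra for $T=(-)+1$ is a set with a chosen point. So the algebras of $Z_n$ are the pointed sets $P$ with $\ell(UP)\ge n$.

A coalgebra on $P$ is a pointed map $P\to UP+1$ that is a section of the counit. It must send the base point to the new point and fix every other element. This map does satisfy the coalgebra laws. Coalgebra morphisms are the pointed maps that send only the base point to the base point. So the coalgebras of $Z_n$ form the category of finite sets $S$ with $\ell(FS)\ge n$.

In both cases the condition is $\ell\ge n-1$. Under these identifications the adjoints of the nucleus are $F$ and $U$, and the comparison functors are the inclusions. ∎

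### 2.2. Morita equivalence does not shorten the tower

Let $\mathrm{EM}(X)$ be the Eilenberg–Moore adjunction between $A$ and $A^T$, and let $\mathrm{EC}(X)$ be the one between $B^G$ and $B$. In [PH] the Nucleus Theorem takes the form $\mathrm{EC}\,\mathrm{EM}(X)\simeq NX\simeq\mathrm{EM}\,\mathrm{EC}(X)$. Two adjunctions are *Morita equivalent* if their idempotent completions are equivalent.

**Corollary 2.2.**

- (a) *$Z_n$ has length $n$.*
- (b) *$\coprod_{n\ge0}Z_n$ has length $\omega$, and no two stages of its tower are Morita equivalent.*
- (c) *$\mathrm{EC}\,\mathrm{EM}(Z_2)$ and $\mathrm{EM}\,\mathrm{EC}(Z_2)$ are not Morita equivalent.*

*Proof.* Part (a) follows from Prop. 2.1.

For $m\ge1$, the idempotent completion of the category of sets in $Z_m$ is the category of nonempty finite sets. It is connected and has no initial object, whereas $\mathsf{Fin}$ has one.

Algebras and coalgebras in a coproduct are computed summand by summand. So the $k$-th stage in (b) is $\coprod_nZ_{\max(n-k,0)}$. After completion, exactly $k+1$ connected components of its first category have an initial object. This proves (b).

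The computation in Prop. 2.1 gives $\mathrm{EC}(Z_2)=Z_2$, $\mathrm{EM}(Z_2)=Z_1$ and $\mathrm{EC}(Z_1)=Z_0$. So the two composites in (c) are $Z_0$ and $Z_1$. ∎

## 3. From adjunctions to words

From now on, *category* means ∞-category, small in a suitable universe, and $\mathsf{Cat}$ is the (∞,2)-category of these. We use the enriched Yoneda lemma, weighted limits and colimits, and Kan extensions as developed in [Hi, He2]. Ordinary categories are closed under all the limits and completions used below, so the results specialize to them.

### 3.1. Adjunctions are functors

The free adjunction $\mathbf W$ [SS] is a 2-category with objects $a,b$, generated by $f\colon a\to b$ and $u\colon b\to a$ with $f\dashv u$. Its 1-cells are the alternating words in $f$ and $u$. Each object is the source of exactly one word $w_n$ of each length $n\ge0$. Distinct words are not isomorphic.

There are two dualities, and both preserve length. Reversing the 1-cells gives $\mathbf W^{\rm op}\cong\mathbf W$, which fixes $a,b$ and exchanges $f,u$. Reversing the 2-cells gives $\mathbf W^{\rm co}\cong\mathbf W$, which exchanges $a,b$ as well as $f,u$. The word "dually" refers to the second duality, combined with passage to opposite categories.

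Every adjunction extends to a functor $X\colon\mathbf W\to\mathsf{Cat}$, uniquely up to contractible choice [RV, §§4.3–4.4]. Here $X(a)=A$, $X(b)=B$, $X(f)=F$ and $X(u)=U$. Put
$$\mathsf{Adj}=\operatorname{Fun}(\mathbf W,\mathsf{Cat}),$$
and write $[Y,X]$ for its hom-categories. Between ordinary adjunctions, the morphisms are those of [PH]: pairs of functors commuting with both adjoints up to coherent isomorphisms. The Yoneda lemma reads $[\mathbf W(c,-),X]\simeq X(c)$.

### 3.2. Resolutions are weighted limits

Let $i\colon\mathbf M\to\mathbf W$ be the full inclusion of the object $a$. The restriction $i^*X$ is the category $A$ with its monad $T$. We quote two results.

**(R1)** [RV, §§6.1, 7.1]. The category $A^T$ is the weighted limit $[i^*\mathbf W(b,-),\,i^*X]$, taken over $\mathbf M$. The forgetful functor is evaluation at $u$. The comparison functor $B\simeq[\mathbf W(b,-),X]\to A^T$ is restriction along $i$. The right Kan extension $i_*i^*X$ is $\mathrm{EM}(X)$.

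**(R2)** [RV, Thm. 7.2.7], [HA, Thm. 4.7.3.5]. Suppose that $U$ is conservative, and that every simplicial object of $B$ with split $U$-image has a colimit preserved by $U$. Then the comparison functor $B\to A^T$ is an equivalence.

The dual statements describe $B^G$ and $\mathrm{EC}(X)$.

### 3.3. Subadjunctions and retracts

An *object of $X$* is an object of $A$ or of $B$. Write $\sigma z=Fz$ for $z\in A$, and $\sigma z=Uz$ for $z\in B$. A *subadjunction* is a pair of replete full subcategories that is closed under $\sigma$. Its inclusion is a monomorphism in $\mathsf{Adj}$. It is *dense* if every object of the larger adjunction is a retract of one of its objects.

Call $X$ *idempotent complete* if $A$ and $B$ are. Idempotent completion, applied to both categories, exhibits any $X$ as a dense subadjunction of an idempotent complete adjunction $\overline X$. The next lemma is proved in the Appendix.

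**Lemma 3.1.**

- (a) *If $X\subseteq X'$ is a subadjunction, then $[Y,X]\to[Y,X']$ is fully faithful. Its essential image consists of the morphisms that send all objects into $X$.*
- (b) *If $Y\subseteq Y'$ is dense and $X$ is idempotent complete, then $[Y',X]\to[Y,X]$ is an equivalence.*

## 4. The nucleus functor

Let $I^n(c,d)\subseteq\mathbf W(c,d)$ be the full subcategory of words of length at least $n$, and put $I=I^1$. Composition adds lengths, so $I^n$ is a subfunctor of $\mathbf W(-,-)$ in both variables. Define
$$NX(c)=[\,I(c,-),\,X\,].$$
This is functorial in $c\in\mathbf W$, so $NX$ is an adjunction. It is also functorial in $X$. Restriction along $I\subseteq\mathbf W(-,-)$ gives a natural morphism $\eta\colon X\to NX$.

### 4.1. Nucleus is right adjoint to the image

Let $DX\subseteq X$ be the subadjunction of objects equivalent to some $\sigma z$. It consists of the full essential images $U(B)\subseteq A$ and $F(A)\subseteq B$. We also use the subadjunctions
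$$D_aX=(A,\,F(A)),\qquad\qquad D_bX=(U(B),\,B).$$

**Proposition 4.1.**

- (a) *$NX(a)\simeq B^G$ and $NX(b)\simeq A^T$. The components of $\eta$ are the comparison functors, and the adjoints of $NX$ are those displayed in Sec. 1.1.*
- (b) *There is a natural equivalence $[Y,NX]\simeq[DY,X]$. It turns composition with $\eta_X$ into restriction along $DY\subseteq Y$.*
- (c) *$N\eta\simeq\eta N$ as transformations $N\to N^2$.*

The proof rests on the description of Kleisli objects by free algebras. That description is known (see [He1]); we prove it in the form we need.

**Lemma 4.2.** *The counit $i_!i^*X\to X$ of left Kan extension is the inclusion $D_aX\subseteq X$.*

*Proof.* The counit is an equivalence at $a$, because $i$ is fully faithful. At $b$ it is the functor
$$\kappa\colon\ \mathbf W(a,b)\otimes_{\mathbf M}A\longrightarrow B .$$
Since $D_aX$ and $X$ have the same restriction to $\mathbf M$, we may replace $X$ by $D_aX$. So assume that $F$ is essentially surjective. We must show that $\kappa$ is an equivalence.

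Fix a category $C$. Through $\mathbf W^{\rm op}\cong\mathbf W$, the functor $\operatorname{Fun}(X(-),C)$ is an adjunction with right adjoint
$$F^*\colon\operatorname{Fun}(B,C)\to\operatorname{Fun}(A,C).$$
The same duality takes $\mathbf W(a,b)$ to the weight in (R1). By the universal property of the weighted colimit, $\operatorname{Fun}(\kappa,C)$ is therefore the comparison functor of this adjunction.

The functor $F^*$ is conservative because $F$ is essentially surjective. Let $H_\bullet$ be a simplicial object of $\operatorname{Fun}(B,C)$ such that $H_\bullet F$ is split. Every $y\in B$ is equivalent to some $Fx$, so $H_\bullet(y)$ is split and has a colimit. Hence $H_\bullet$ has a pointwise colimit [HTT, Prop. 5.1.2.2], and $F^*$ preserves it.

By (R2), $\operatorname{Fun}(\kappa,C)$ is an equivalence. This holds for every $C$, so $\kappa$ is an equivalence. ∎

*Proof of Prop. 4.1.* (a) A nonempty word with source $b$ either has target $a$ or has the form $fw$. Thus $I(b,-)=D_a\mathbf W(b,-)$. Lemma 4.2 and (R1) give
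$$NX(b)\simeq[\,i_!i^*\mathbf W(b,-),X\,]\simeq[\,i^*\mathbf W(b,-),i^*X\,]=A^T,$$
and they identify $\eta$ at $b$ with the comparison functor. The statement at $a$ is dual.

The right adjoint of $NX$ is restriction along the map $w\mapsto wu$, which factors as
$$I(a,-)\subseteq\mathbf W(a,-)\to I(b,-).$$
So it is the forgetful functor $A^T\to A$ followed by the comparison $A\to B^G$. The left adjoint is dual.

(b) The left adjoint of $N=[I,-]$ is the weighted colimit
$$(I\otimes Y)(c)=I(-,c)\otimes_{\mathbf W}Y.$$
The mate of $\eta$ is the map $\iota\colon I\otimes Y\to Y$ induced by $I\subseteq\mathbf W(-,-)$.

Regard $\mathbf W(-,b)$ as an adjunction through $\mathbf W^{\rm op}\cong\mathbf W$. By Lemma 4.2, its subfunctor $I(-,b)$ is the left Kan extension of its restriction to $\mathbf M^{\rm op}$. Hence
$$(I\otimes Y)(b)\simeq\mathbf W(a,b)\otimes_{\mathbf M}Y(a),$$
and the component of $\iota$ at $b$ is the functor $\kappa$ for $Y$. By Lemma 4.2 again, this is the inclusion of $DY(b)$. Dually, the component at $a$ is the inclusion of $DY(a)$. So $I\otimes Y\simeq DY$ over $Y$.

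(c) By naturality, the transformations $D\iota,\ \iota D\colon D^2\to D$ have equivalent composites with $\iota\colon D\to\mathrm{id}$. Since $\iota$ is a pointwise monomorphism, it is a monomorphism. Thus $D\iota\simeq\iota D$, and we take mates. ∎

### 4.2. Iterated nuclei are weighted by long words

**Proposition 4.3.** *There are equivalences $N^nX(c)\simeq[I^n(c,-),X]$, natural in $X$ and $c$. They turn $\eta\colon N^nX\to N^{n+1}X$ into restriction along $I^{n+1}\subseteq I^n$.*

*Proof.* The Yoneda lemma and Prop. 4.1(b) give
$$N^nX(c)\simeq[\mathbf W(c,-),N^nX]\simeq[D^n\mathbf W(c,-),X].$$
Applying $\sigma$ to a word lengthens it by one, so $D^n\mathbf W(c,-)=I^n(c,-)$. By Prop. 4.1(b), $\eta$ becomes restriction along $D^n$ of the inclusion $I(c,-)\subseteq\mathbf W(c,-)$. This is the stated inclusion. ∎

**Corollary 4.4.** *If $Y$ is a subadjunction of a nuclear adjunction $Z$, then $N^nY$ is the subadjunction $\{z\in Z\mid\sigma^nz\in Y\}$. The maps of the tower are the inclusions.*

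*Proof.* The equivalence $Z(c)\simeq N^nZ(c)$ sends $z$ to the morphism $w\mapsto Z(w)z$ on $I^n(c,-)$. This morphism lands in $Y$ exactly when $\sigma^nz\in Y$. Apply Lemma 3.1(a) and the naturality of $\eta$. ∎

## 5. The nucleus tower converges

### 5.1. The Tower Theorem

Put $\widehat X=N\overline X$. An object $z$ of $\widehat X$ is an algebra or a coalgebra in $\overline X$. Equivalently, it is a morphism $z\colon I(c,-)\to\overline X$. Its *carrier* is $|z|=z(w_1)$, and
$$z(w_n)\simeq\sigma^{n-1}|z|,\qquad\qquad|\sigma z|\simeq\sigma|z|.\tag{1}$$
Let $N^\omega X=\operatorname{colim}_nN^nX$, computed separately at $a$ and at $b$.

**Theorem 5.1.** *Let $X$ be any adjunction of ∞-categories.*

- (a) *$\widehat X$ is nuclear.*
- (b) *For $n\ge1$, the tower consists of the inclusions between the subadjunctions*
$$N^nX=\{\,z\in\widehat X\ \mid\ \sigma^{n-1}|z|\in X\,\}.$$
- (c) *For $n\ge1$, the stage $N^nX$ is nuclear if and only if, for all $z\in\widehat X$,*
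$$\sigma^n|z|\in X\ \Longrightarrow\ \sigma^{n-1}|z|\in X.$$
*The length of $X$ is at most 1 if $A$ and $B$ are idempotent complete, and at most 2 if one of them is.*
- (d) *$N^\omega X$ is nuclear. For every nuclear $Z$, restriction is an equivalence*
$$[N^\omega X,Z]\simeq[X,Z].$$

*Proof.* (a) By the triangle identities, $f$ is a retract of $fuf$, and $u$ is a retract of $ufu$. So every word of length $m\ge1$ is a retract of a word of length $m+2$. Hence $I^{n+1}(c,-)\subseteq I^n(c,-)$ is dense for every $n\ge1$.

By Lemma 3.1(b) and Prop. 4.3, the map $\eta\colon N^n\overline X\to N^{n+1}\overline X$ is an equivalence for $n\ge1$. The case $n=1$ says that $\widehat X$ is nuclear.

(b) Prop. 4.3 and the proof of (a) give
$$N^nX(c)\simeq[I^n(c,-),X]\longrightarrow[I^n(c,-),\overline X]\xleftarrow{\ \simeq\ }\widehat X(c),$$
compatibly with $\eta$. By Lemma 3.1(a), the composite is fully faithful. Its image consists of those $z$ with $z(w_m)\in X$ for all $m\ge n$. As $X$ is closed under $\sigma$, the condition for $m=n$ suffices. Now use (1).

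(c) The stage $N^nX$ is nuclear exactly when its inclusion into $N^{n+1}X$ is an equivalence. So the criterion follows from (b).

If both categories are idempotent complete, then $X=\overline X$ and $NX=\widehat X$. If $A$ is idempotent complete, then one of $|z|$ and $\sigma|z|$ lies in $\overline A=A$. In either case $\sigma|z|\in X$, so $N^2X=\widehat X$. The case of $B$ is dual.

(d) By (b), $N^\omega X$ is the union of the subadjunctions $N^nX\subseteq\widehat X$. By (1), $\sigma z\in N^nX$ if and only if $z\in N^{n+1}X$. Cor. 4.4 therefore gives
$$N(N^\omega X)=\{z\in\widehat X\mid\sigma z\in N^\omega X\}=N^\omega X.$$
So $N^\omega X$ is nuclear.

Let $Z$ be nuclear and $Y$ arbitrary. Consider the functors
$$[NY,Z]\xrightarrow{\ \eta_Y^*\ }[Y,Z]\xrightarrow{\ N\ }[NY,NZ]\xrightarrow{\ \eta_Y^*\ }[Y,NZ].\tag{2}$$
By Prop. 4.1(c) and naturality, the composite of the first two is
$$\psi\ \mapsto\ N\psi\circ N\eta_Y\simeq N\psi\circ\eta_{NY}\simeq\eta_Z\circ\psi .$$
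The composite of the last two is $\varphi\mapsto N\varphi\circ\eta_Y\simeq\eta_Z\circ\varphi$. Both composites are equivalences because $\eta_Z$ is one. Hence all three functors in (2) are equivalences.

Taking $Y=N^nX$ for all $n$, we obtain $[N^\omega X,Z]\simeq\lim_n[N^nX,Z]\simeq[X,Z]$. ∎

**All three bounds are sharp.** Both categories of $Z_1$ are idempotent complete, and so is the first category of $Z_2$. Cor. 2.2 shows that the bounds $1$, $2$ and $\omega$ are attained.

### 5.2. Consequences of the Tower Theorem

The first consequence says exactly when the two resolutions commute. It also answers the stabilization question of [Ja] for an arbitrary monad.

**Corollary 5.2.** *For $k\ge1$, the following are equalities of subadjunctions of $\widehat X$:*
$$(\mathrm{EC}\,\mathrm{EM})^kX=\big(N^{2k}X(a),\,N^{2k-1}X(b)\big),$$
$$(\mathrm{EM}\,\mathrm{EC})^kX=\big(N^{2k-1}X(a),\,N^{2k}X(b)\big).$$
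*Both alternating towers have union $N^\omega X$. The subadjunctions $\mathrm{EC}\,\mathrm{EM}(X)$ and $\mathrm{EM}\,\mathrm{EC}(X)$ coincide if and only if $NX$ is nuclear.*

*Proof.* The left adjoint of $\mathrm{EM}=i_*i^*$ is $i_!i^*=D_a$, by Lemma 4.2. Dually, the left adjoint of $\mathrm{EC}$ is $D_b$. Hence
$$(\mathrm{EC}\,\mathrm{EM})^kX(c)\simeq[(D_aD_b)^k\mathbf W(c,-),X].$$
If the shortest word of $I^n(c,-)$ has target $a$, then $D_b$ deletes it and $D_a$ changes nothing. If it has target $b$, the roles are reversed. So the weight is $I^{2k}(a,-)$ for $c=a$, and $I^{2k-1}(b,-)$ for $c=b$.

Prop. 4.3 gives the first formula, and the second is dual. The remaining assertions follow from Thm. 5.1. ∎

The second consequence identifies what the reflection forgets. Call a morphism $\varphi\colon X\to Y$ an *eventual equivalence* if

- both of its components are fully faithful on $DX$, and
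- for every object $y$ of $Y$, some $\sigma^ny$ lies in the essential image of $\varphi$.

**Theorem 5.3.** *$N^\omega\varphi$ is an equivalence if and only if $\varphi$ is an eventual equivalence. Nuclear adjunctions are thus the localization of $\mathsf{Adj}$ at the eventual equivalences.*

*Proof.* We begin with two special cases.

*Step 1. The unit $\theta\colon X\to N^\omega X$ is an eventual equivalence.* The comparison $K\colon B\to A^T$ takes $Fx$ to the free algebra on $x$. It induces
$$\operatorname{Map}(Fx,y)\simeq\operatorname{Map}(x,Uy)\simeq\operatorname{Map}(KFx,Ky).$$
With the dual statement, this shows that $\eta$ is fully faithful on $DX$. By Thm. 5.1(b), so is $\theta$.

Now let $z\in N^nX(c)=[I^n(c,-),X]$. Then $\sigma^nz$ is the morphism $v\mapsto z(vw_n)$. This formula is defined on all words $v$, including the empty one, and classifies the object $z(w_n)$ of $X$. Hence $\sigma^nz\simeq\theta(z(w_n))$.

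*Step 2. Let $V\subseteq Y$ be a subadjunction such that every $y\in Y$ has some $\sigma^my\in V$. Then $N^\omega V\simeq N^\omega Y$.* The map is fully faithful at each finite stage by Lemma 3.1(a), and hence in the colimit.

Given $z\colon I^n(c,-)\to Y$, choose $m$ with $\sigma^mz(w_n)\in V$. The restriction of $z$ to $I^{n+m}(c,-)$ then lands in $V$. So the map is essentially surjective.

*Step 3. Sufficiency.* Let $\varphi$ be an eventual equivalence. Its restriction $DX\to Y$ is fully faithful. It satisfies the hypothesis of Step 2, since $\sigma^ny\simeq\varphi x$ implies $\sigma^{n+1}y\simeq\varphi\sigma x$. The inclusion $DX\subseteq X$ satisfies that hypothesis too. Both maps are inverted by $N^\omega$, and therefore so is $\varphi$.

*Step 4. Necessity.* Let $N^\omega\varphi$ be an equivalence. By Step 1, the composite $\theta_Y\varphi\simeq N^\omega\varphi\circ\theta_X$ is an eventual equivalence. Since $\varphi$ maps $DX$ into $DY$, where $\theta_Y$ is fully faithful, $\varphi$ is fully faithful on $DX$.

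Given $y\in Y$, there are $n$ and $x$ with $\theta_Y\sigma^ny\simeq\theta_Y\varphi x$. Then $\sigma^{n+1}y$ and $\varphi\sigma x$ are objects of $DY$ with equivalent images under $\theta_Y$. So they are equivalent.

The localization statement now follows from Thm. 5.1(d). ∎

For example, $X\to\mathrm{EM}(X)$ is an eventual equivalence, so $N^\omega X$ depends only on the monad $T$. For idempotent complete ordinary categories this is the invariance result of [PH, §5.3].

## 6. Nuclei in other frameworks

### 6.1. The Nucleus Theorem is formal

Let $\mathcal K$ be an (∞,2)-category with Eilenberg–Moore objects for monads and comonads. This means that, for every monad or comonad on an object $A$, the functor sending $E$ to the category of (co)algebras in $\mathcal K(E,A)$ is representable. Call $A$ *locally idempotent complete* if every $\mathcal K(E,A)$ is idempotent complete.

**Theorem 6.1.** *Every adjunction $X\colon\mathbf W\to\mathcal K$ has a nucleus, with objects $B^G$ and $A^T$. For $n\ge1$, the components of $N^nX\to N^{n+1}X$ are representably fully faithful.*

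*If $A$ and $B$ are locally idempotent complete, then $NX$ is nuclear and $X\to NX$ is universal among morphisms into nuclear adjunctions. If only one of them is, the same holds for $N^2X$.*

*Proof.* Consider the functor $\mathcal K^{\rm op}\to\mathsf{Adj}$ given by $E\mapsto N\mathcal K(E,X)$. By Prop. 4.1(a), its two components are represented by $B^G$ and $A^T$. The Yoneda lemma yields an adjunction $NX$ in $\mathcal K$ with
$$\mathcal K(E,NX)\simeq N\mathcal K(E,X),$$
naturally in $E$ and $X$. It also transports $\eta$ and the equivalence $N\eta\simeq\eta N$.

Equivalences are detected representably. So full faithfulness and nuclearity follow from Thm. 5.1(b,c), applied to each $\mathcal K(E,X)$. The argument with diagram (2) uses only the naturality of $\eta$ and $N\eta\simeq\eta N$, so it proves universality in $\mathcal K$. ∎

**Enriched categories.** Take $\mathcal K=\mathcal V\text{-}\mathsf{Cat}$, for a complete symmetric monoidal closed ordinary category $\mathcal V$. An idempotent $\mathcal V$-natural transformation splits as soon as its components do. So the enriched nucleus is nuclear whenever idempotents split in the underlying ordinary categories. Enriched Cauchy completeness is not needed.

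### 6.2. Finite limits do not stop the tower

In an ordinary category, equalizers split idempotents, so finite limits force the length to be at most 1. For ∞-categories this fails, even in the stable case.

Let $R=\mathbb C[x,y]/(y^2-x^3+x)$. This is a Dedekind domain. Its Picard group is the group of complex points of an elliptic curve, so it has elements of order $2^k$ for every $k$.

Let $Z$ be the adjunction between the derived ∞-category $\mathcal D(R)$ and $\mathcal D(R)^2$ given by
$$FM=(M,M),\qquad\qquad U(M,M')=M\oplus M'.$$
Both functors are conservative and preserve all limits and colimits. So $Z$ is nuclear, by (R2) and its dual.

Let $A\subseteq\mathcal D(R)$ be the stable subcategory generated by $R$. Its objects are the bounded complexes of finitely generated free modules. Let $X=(A,A^2)\subseteq Z$.

**Proposition 6.2.** *The adjunction $X$ of stable ∞-categories has length $\omega$. An invertible module $L$ lies in $N^{2k}X(a)$ if and only if $L^{\otimes2^k}\cong R$.*

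*Proof.* By Cor. 4.4, $L\in N^{2k}X(a)$ exactly when $L^{\oplus2^k}\in A$. Steinitz's theorem gives $L^{\oplus m}\cong R^{m-1}\oplus L^{\otimes m}$.

If $L^{\otimes m}$ is trivial, this module is free and lies in $A$. Conversely, the class of an object of $A$ in $K_0(R)\cong\mathbb Z\oplus\operatorname{Pic}R$ has trivial second component. So $L^{\oplus m}\in A$ forces $L^{\otimes m}\cong R$.

Invertible modules of order $2^k$ therefore show that each even stage is strictly larger than the previous one. ∎

## 7. Closing

**Summary.** The nucleus is right adjoint to the operation that shrinks an adjunction to the images of its two functors. After one step, further shrinking discards only retracts of what remains. When idempotents split, morphisms into the adjunction cannot detect this loss, and the tower stops at once. Otherwise each stage restores one more layer of retracts, and the process is complete at stage ω.

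**What remains.** The proof of convergence at ω uses unions of full subcategories. We do not claim it for a general (∞,2)-category whose objects are not locally idempotent complete. There the colimit of the tower need not exist, and Eilenberg–Moore objects need not commute with it.

## Appendix A. Morphisms of adjunctions and idempotent completions

**Idempotent completion.** Every category $C$ has a fully faithful functor $C\to\overline C$, where $\overline C$ is idempotent complete and each of its objects is a retract of an object of $C$. For any functor with these properties and any idempotent complete $E$, restriction
$$\operatorname{Fun}(\overline C,E)\to\operatorname{Fun}(C,E)$$
is an equivalence [HTT, §5.1.4, Prop. 5.1.4.9].

Completion is thus a reflection of (∞,2)-categories, and applying it pointwise gives $X\subseteq\overline X$. It also follows that $\operatorname{Fun}(-,E)$ inverts every full inclusion $C\subseteq C'$ in which each object of $C'$ is a retract of an object of $C$. Indeed, $\overline{C'}$ is then a completion of both.

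**Proof of Lemma 3.1.** The bar resolution of $Y$ gives the natural formula
$$[Y,X]\simeq\lim_{[k]\in\Delta}\ \prod_{c_0,\dots,c_k}\operatorname{Fun}\Big(Y(c_0)\times\mathbf W(c_0,c_1)\times\dots\times\mathbf W(c_{k-1},c_k),\ X(c_k)\Big).$$

(a) The inclusion $X\subseteq X'$ induces a fully faithful functor on every term. The functor between the limits is therefore fully faithful. Its essential image consists of the objects all of whose components lie in the smaller terms.

The $k$-th component of $\varphi\colon Y\to X'$ sends $(y,v_1,\dots,v_k)$ to an object equivalent to $\varphi(Y(v_k\cdots v_1)y)$. So the condition for $k=0$, that $\varphi$ sends all objects into $X$, implies all the others.

(b) For any category $C$, every object of $Y'(c_0)\times C$ is a retract of an object of the full subcategory $Y(c_0)\times C$. Each $X(c_k)$ is idempotent complete. Hence restriction is an equivalence on every term, and so on the limit. ∎
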